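\documentclass[a4paper,11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ug}{\mathcal{U}(\mathfrak{g})}
\newcommand{\Uk}{\mathcal{U}(\mathfrak{k})}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
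\newtheorem{hyp}{Hypothesis}
\newtheorem{defn}{Definition}

\title{\textbf{An elementary proof of solvability\\ for invariant systems on $\HH^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Olbrich and Palmirotta that an invariant system of differential equations on the hyperbolic plane $\HH^2$ is solvable whenever its algebraic integrability condition holds. A lemma on $\mathfrak{sl}_2$-modules reduces every system to scalar equations of Laplace type and to primitives of holomorphic functions. The proof needs no Fourier transform and works on every simply connected domain in $\HH^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

On $\R^n$, a linear system $Df=g$ with constant coefficients and smooth right hand side has a smooth solution as soon as $g$ satisfies the differential relations that hold among the rows of $D$. This is a theorem of Ehrenpreis, Malgrange and Palamodov; see \cite[Sect.~7.6]{HormanderSCV}. On a symmetric space $X=G/K$ of non-compact type, the place of the operators with constant coefficients is taken by the $G$-invariant ones. Helgason \cite{Helgason} showed that a single non-zero invariant operator maps $C^\infty(X)$ onto itself.

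Does the theorem on systems carry over as well? Olbrich and Palmirotta \cite{OP} conjectured that it does, for operators between arbitrary homogeneous vector bundles. Their main theorem \cite[Thm.~8]{OP} settles the case $X=\HH^2$, with solvability in four senses: globally, on $K$-finite sections, on balls, and locally. Their proof rests on a topological Paley-Wiener-Schwartz theorem derived from the work of Delorme \cite{Delorme}, and on an explicit form of its intertwining conditions. It proceeds by division estimates uniform in the $K$-type, a summation over the $K$-types, and a closed range argument. We prove the same theorem without any of these steps.

Section~\ref{sect:problem} states the problem and reviews earlier work. In Section~\ref{sect:strategy}, we regard the right hand side $g$ as a homomorphism $\Phi$ into a module $\A(\Omega)$ of smooth functions. It is defined on a submodule $N_0$ of a Noetherian module $P_\gamma$, and a solution $f$ is the same thing as an extension $\hat f$ of $\Phi$ to $P_\gamma$. We construct the extension by adjoining one vector at a time:
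\[
\begin{tikzcd}[column sep=large]
N_0 \arrow[r,hook] \arrow[d,"\Phi"'] & N_1 \arrow[r,hook] \arrow[dl,dashed] & \cdots \arrow[r,hook] & N_r=P_\gamma \arrow[dlll,dashed,bend left=8,"\hat f"] \\
\A(\Omega) & & &
\end{tikzcd}
\]
Each step requires us to solve a system with a single unknown function.

Section~\ref{sect:H2} carries this out for $G=\SL(2,\R)$. The main observation is that we are free to choose the next vector, and that a good choice always leads to one of three model systems (Lem.~\ref{lem:algebra}). These are solved directly in Prop.~\ref{prop:models}, and the conclusion is Thm.~\ref{thm:main}. From analysis we quote only the Hahn-Banach and Riesz theorems, interior elliptic regularity and basic function theory. Section~\ref{sect:further} adds the analogues for real-analytic and distribution sections.

\section{The problem} \label{sect:problem}

\subsection{Invariant operators and their transposes}

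In this section and the next, $G$ is a connected non-compact semisimple Lie group with finite center, $K$ is a maximal compact subgroup, and $X=G/K$. The complexified enveloping algebra $\Ug$ is Noetherian, and it acts on functions on $G$ by differentiation from the right. Our $(\g,K)$-modules need not be admissible. Since $K$ is connected, their submodules and homomorphisms are just those of the underlying $\Ug$-modules.

For an open set $\Omega\subset X$, let $G_\Omega$ be its preimage in $G$. A finite-dimensional complex representation $(\tau,E_\tau)$ of $K$, with dual $(\tilde\tau,E_{\tilde\tau})$, defines a homogeneous vector bundle $\E_\tau$ with sections
\[
C^\infty(\Omega,\E_\tau)=\{f\in C^\infty(G_\Omega,E_\tau)\mid f(sk)=\tau(k)^{-1}f(s)\text{ for } s\in G_\Omega,\ k\in K\}.
\]
The distribution sections of the dual bundle with support in $\{eK\}$ form the finitely generated $(\g,K)$-module
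\[
P_\tau:=\Ug\otimes_{\Uk}E_{\tilde\tau},\qquad \langle u\otimes\xi,f\rangle=\langle\xi,(uf)(e)\rangle .
\]
Let $\DD_G(\E_\gamma,\E_\tau)$ be the space of linear differential operators from $\E_\gamma$ to $\E_\tau$ that commute with left translations. The transpose of such an operator $D$ is a homomorphism $D^t:P_\tau\to P_\gamma$.

\subsection{Statement of the problem}

Let $D\in\DD_G(\E_\gamma,\E_\tau)$. An \emph{integrability operator} for $D$ is an operator $\widetilde D\in\DD_G(\E_\tau,\E_\delta)$ such that
\begin{equation}\label{eq:algexact}
P_\delta\xrightarrow{\ \widetilde D^t\ }P_\tau\xrightarrow{\ D^t\ }P_\gamma
\end{equation}
is exact. The operator $\widetilde D$ of \cite[Sect.~2.2]{OP} is defined by generators of $\Ker D^t$ and so has this property. The problem is whether the sequence
\begin{equation}\label{eq:exact}
C^\infty(\Omega,\E_\gamma)\xrightarrow{\ D\ }C^\infty(\Omega,\E_\tau)\xrightarrow{\ \widetilde D\ }C^\infty(\Omega,\E_\delta)
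\end{equation}
is then exact too.

\begin{defn}[{\cite[Def.~4]{OP}}]\label{defn:variants}
The operator $D$ is called
\begin{itemize}
\item[(a)] solvable on $X$ if \eqref{eq:exact} is exact for $\Omega=X$;
\item[(b)] solvable on $K$-finite sections if, for $\Omega=X$, the sections in \eqref{eq:exact} that are $K$-finite under left translation form an exact sequence;
\item[(c)] solvable on balls if \eqref{eq:exact} is exact for every open geodesic ball $\Omega$;
\item[(d)] locally solvable if the corresponding sequence of germs is exact at every point.
\end{itemize}
\end{defn}

The conjecture in \cite{OP} is that (a) always holds. Besides \cite{OP} and \cite{Helgason}, the following work is closest to ours.
\begin{itemize}
\item Malgrange \cite[p.~341]{Malgrange} proved surjectivity for analytic elliptic operators on non-compact manifolds. This covers the scalar equations that we meet. We nevertheless solve them from scratch in Lem.~\ref{lem:laplace}.
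\item Oshima, Saburi and Wakayama \cite{OSW} announced (a) for bundles induced by trivial representations of $K$.
\item The theory of Kashiwara and Schmid \cite{KS,Kashiwara} gives (a), for general $G$, when $D^t$ is part of a projective resolution of a Harish-Chandra module. It relies on $\DD$-modules and is not used here.
\item Bunke and Olbrich \cite{BO} used the surjectivity of polynomials in the Casimir operator to resolve globalizations of Harish-Chandra modules by spaces of sections. Such polynomials are the first of our three model systems.
\end{itemize}

\section{On solvability as an extension problem} \label{sect:strategy}

Let $\A(\Omega)$ be the $(\g,K)$-module of those smooth functions on $G_\Omega$ that are $K$-finite under \emph{right} translation. We consider the following property of $\Omega$.

\begin{hyp}\label{hyp:ext}
If $N$ is a submodule of a finitely generated $(\g,K)$-module $M$, then every homomorphism $N\to\A(\Omega)$ extends to $M$.
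\end{hyp}

The idea of expressing solvability as injectivity of a module of functions goes back to Malgrange's treatment of the Euclidean case \cite{MalgrangeB}; see also \cite{Lomadze}. The same dictionary underlies \cite{KS}.

\begin{prop}\label{prop:reduction}
If $\Omega$ satisfies Hyp.~\ref{hyp:ext}, then \eqref{eq:exact} is exact for every $D$ and every integrability operator $\widetilde D$.
\end{prop}

\begin{proof}
For $f\in C^\infty(\Omega,\E_\gamma)$ put $\hat f(u\otimes\xi):=u\langle\xi,f\rangle\in\A(\Omega)$. A homomorphism on $P_\gamma$ amounts to a $K$-map on $E_{\tilde\gamma}$, and the transformation rule for sections says exactly that $\xi\mapsto\langle\xi,f\rangle$ is a $K$-map. Thus $f\mapsto\hat f$ is a bijection
\[
C^\infty(\Omega,\E_\gamma)\cong\Hom_{(\g,K)}(P_\gamma,\A(\Omega)),
\]
and likewise for $\tau$ and $\delta$. We have $\hat f(T)(s)=\langle T,f(s\,\cdot)\rangle$ for $T\in P_\gamma$ and $s\in G_\Omega$. As $D$ commutes with left translations, it follows that
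\begin{equation}\label{eq:hat}
\widehat{Df}=\hat f\circ D^t .
\end{equation}
The same applies to $\widetilde D$, so \eqref{eq:algexact} gives $\widetilde D\circ D=0$.

Conversely, let $\widetilde Dg=0$. Then $\hat g$ vanishes on $\Img\widetilde D^t=\Ker D^t$. Hence $\hat g=\Phi\circ D^t$ for a homomorphism $\Phi:\Img D^t\to\A(\Omega)$. By Hyp.~\ref{hyp:ext}, $\Phi$ extends to a homomorphism $\hat f$ on $P_\gamma$, and \eqref{eq:hat} yields $Df=g$.
\end{proof}

\section{On the extension property for the hyperbolic plane $\HH^2$} \label{sect:H2}

From now on $G=\SL(2,\R)$ and $K=\SO(2)$, so that $X=\HH^2=\{z=x+iy\mid y>0\}$. The matrices
\[
H=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
Z_\pm=\frac12\begin{pmatrix}1&\pm i\\ \pm i&-1\end{pmatrix}
\]
form a basis of $\g_\C$ with $[H,Z_\pm]=\pm2Z_\pm$ and $[Z_+,Z_-]=H$. The Casimir element
\begin{equation}\label{eq:casimir}
C=H^2+2H+4Z_-Z_+=H^2-2H+4Z_+Z_-
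\end{equation}
is central in $\Ug$, and induction on $\ell\geq1$ gives
\begin{equation}\label{eq:comm}
Z_-Z_+^\ell=Z_+^\ell Z_- -\ell\,Z_+^{\ell-1}(H+\ell-1).
\end{equation}
A vector $v$ has \emph{weight} $n$ if $Hv=nv$. Every $(\g,K)$-module is the direct sum of its spaces of weight $n\in\Z$, and $Z_\pm$ shifts the weight by $\pm2$.

\subsection{Three model systems}

\begin{defn}
A model system of weight $n$ is a subset $S\subset\Ug$ of one of the following types:
\begin{itemize}
\item[(I)] $S=\{p(C)\}$ for a polynomial $p$, possibly zero;
\item[(II)] $S=\{Z_+\}$ or $S=\{Z_-\}$;
\item[(III)] $S=\{Z_-,Z_+^\ell\}$, where $\ell=1-n\geq1$.
\end{itemize}
\end{defn}

The types reflect the familiar division into principal series, discrete series and finite-dimensional representations. The next proof adapts the classical ladder argument behind that division (see \cite[Sect.~2.5]{Bump}) to modules that need not be irreducible or admissible.

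\begin{lem}\label{lem:algebra}
Every $(\g,K)$-module $V\neq0$ contains a vector $v\neq0$ of some weight $n$ whose annihilator in $\Ug$ is the left ideal generated by $H-n$ and a model system of weight $n$.
\end{lem}

\begin{proof}
In a monomial in $H,Z_+,Z_-$, all factors $H$ can be moved to the right. By \eqref{eq:casimir}, an adjacent pair $Z_\pm Z_\mp$ can be replaced by a polynomial in $C$ and $H$. Hence, modulo $\Ug(H-n)$, every $u\in\Ug$ is a finite sum
\begin{equation}\label{eq:normal}
p_0(C)+\sum_{j\geq1}Z_+^j\,p_j(C)+\sum_{j\geq1}Z_-^j\,p_{-j}(C)
\end{equation}
with polynomials $p_j$. The summands send a vector $v$ of weight $n$ to distinct weight spaces. So $uv=0$ if and only if each summand kills $v$.

\emph{Case 1: $Z_+$ and $Z_-$ are injective on $V$.} Take any $v\neq0$ of some weight $n$. Then $uv=0$ if and only if $p_j(C)v=0$ for all $j$. This means that all $p_j$ are multiples of a generator $p$ of the ideal $\{q\in\C[t]\mid q(C)v=0\}$. We obtain type (I).

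\emph{Case 2: $Z_-$ is not injective.} Take $v\neq0$ of some weight $n$ with $Z_-v=0$. Modulo the left ideal generated by $H-n$ and $Z_-$, we have $C\equiv n^2-2n$, and \eqref{eq:normal} reduces to $\sum_{j\geq0}c_jZ_+^j$ with $c_j\in\C$. If no $Z_+^jv$ vanishes, then $uv=0$ forces all $c_j=0$, and we obtain type (II). Otherwise let $\ell\geq1$ be minimal with $Z_+^\ell v=0$. Then $uv=0$ if and only if $c_j=0$ for $j<\ell$. Applying \eqref{eq:comm} to $v$ shows that $\ell=1-n$, so we obtain type (III).

\emph{Case 3: $Z_-$ is injective, but $Z_+$ is not.} Take $v\neq0$ of some weight $n$ with $Z_+v=0$. Modulo the left ideal generated by $H-n$ and $Z_+$, the sum \eqref{eq:normal} reduces in the same way to $\sum_{j\geq0}c_jZ_-^j$. No $Z_-^jv$ vanishes, so we obtain type (II).
\end{proof}

\subsection{Solving the model systems}

Fix a simply connected domain $\Omega\subset\HH^2$, and let $\A_n\subset\A(\Omega)$ be the space of weight $n$. In the coordinates
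\[
\begin{pmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{pmatrix}
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\]
on $G$, one has $H=-i\partial_\theta$ and $Z_\pm=e^{\pm2i\theta}\big(y\partial_y\pm iy\partial_x\mp\frac i2\partial_\theta\big)$; see \cite[Sect.~2.2]{Bump}. We identify $f\in C^\infty(\Omega)$ with $e^{in\theta}y^{n/2}f(z)\in\A_n$. Writing $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, we get the Maass operators
\begin{equation}\label{eq:maass}
Z_+=2i\partial+\frac ny:\A_n\to\A_{n+2},\qquad Z_-=-2iy^2\db:\A_n\to\A_{n-2}.
\end{equation}
In particular, the kernel of $Z_-$ in $\A_n$ consists of the holomorphic functions.

\begin{prop}\label{prop:models}
Let $n\in\Z$.
\begin{itemize}
\item[(a)] The maps $Z_\pm:\A_n\to\A_{n\pm2}$ are surjective. So is $p(C):\A_n\to\A_n$ for each polynomial $p\neq0$.
\item[(b)] Let $\ell=1-n\geq1$. If $g_1\in\A_{n-2}$ and $g_2\in\A_{n+2\ell}$ satisfy $Z_+^\ell g_1=Z_-g_2$, then there is $f\in\A_n$ with $Z_-f=g_1$ and $Z_+^\ell f=g_2$.
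\end{itemize}
\end{prop}

Part (a) comes from the following classical fact, which is the only place where we need an estimate. The proof is by the weighted $L^2$ method of Carleman and H\"ormander \cite{HormanderL2}. For the commutator identity in it, compare \cite[Sect.~2.1]{Hedenmalm}.

\begin{lem}\label{lem:laplace}
Let $L=\partial\db+L_1$, where $L_1$ is a differential operator of order at most one with smooth complex coefficients on $\Omega$. Then $L:C^\infty(\Omega)\to C^\infty(\Omega)$ is surjective.
\end{lem}

\begin{proof}
A conformal change of variable multiplies $\partial\db$ by a positive function. We may therefore replace $\Omega$ by the unit disc. For $\HH^2$ and its balls a M\"obius map does this, and in general we use the Riemann mapping theorem. All integrals below refer to Lebesgue measure on the disc.

Let $g\in C^\infty(\Omega)$. Write the formal transpose of $L$ as $L^t=\partial\db+a\partial+b\db+c$, and put
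\[
w:=\max(1,|a|,|b|,|c|,|g|).
\]
Since $w$ is bounded on each smaller disc, there is a smooth increasing function $\psi$ on $[0,1)$ with $\psi(|z|^2)\geq16w(z)^2$. The function $\varphi(z):=\int_0^{|z|^2}\psi(t)\,dt$ then satisfies
\[
\varphi\geq0,\qquad \partial\db\varphi=\psi(|z|^2)+|z|^2\psi'(|z|^2)\geq16w^2 .
\]
Set $\|h\|^2:=\int|h|^2e^\varphi$. The operator $B=\db-\frac12(\db\varphi)$ has the formal adjoint $B^*=-\partial-\frac12(\partial\varphi)$ in unweighted $L^2$, and $B^*B-BB^*=\partial\db\varphi$. Hence, for $h\in C_c^\infty(\Omega)$,
\[
\|\db h\|^2=\int|B(e^{\varphi/2}h)|^2=\int|B^*(e^{\varphi/2}h)|^2+\int(\partial\db\varphi)\,|h|^2e^\varphi\geq16\|wh\|^2 .
\]
Replacing $h$ by $\bar h$ gives $\|\partial h\|\geq4\|wh\|$ as well. We apply these two inequalities to $\partial h$ and $\db h$, respectively, and note that $\|wh\|\leq\|\partial h\|\leq\|w\,\partial h\|$. Thus each of $\|w\,\partial h\|$, $\|w\,\db h\|$ and $\|wh\|$ is at most $\frac14\|\partial\db h\|$. By the triangle inequality,
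\[
\|L^th\|\geq\tfrac14\|\partial\db h\|\geq\|wh\| .
\]
As $|g|\leq w$ and $\varphi\geq0$, the Cauchy-Schwarz inequality now gives
\[
\Big|\int gh\Big|\leq\sqrt\pi\,\|wh\|\leq\sqrt\pi\,\|L^th\| .
\]
So $L^th\mapsto\int gh$ is a well-defined bounded functional on a subspace of $L^2(\Omega,e^\varphi)$. By the Hahn-Banach and Riesz theorems, there is $f\in L^2(\Omega,e^{-\varphi})$ with $\int fL^th=\int gh$ for all $h\in C_c^\infty(\Omega)$. That is, $Lf=g$ as distributions. A distribution solution of an elliptic equation with smooth coefficients and smooth right hand side is smooth \cite[Cor.~8.3.2]{HormanderPDO}, so $f\in C^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:models}]
(a) By \eqref{eq:maass} and \eqref{eq:casimir}, each of $Z_+Z_-$, $Z_-Z_+$ and $\frac14(C-\lambda)$, $\lambda\in\C$, acts on every weight space as $4y^2\partial\db$ plus terms of lower order. After division by $4y^2$, Lem.~\ref{lem:laplace} shows that these operators are surjective. Hence so are $Z_+$ and $Z_-$. For $p(C)$, split $p$ into linear factors.

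(b) By \eqref{eq:comm}, we have $Z_-Z_+^\ell=Z_+^\ell Z_-$ on $\A_n$. We first deduce Bol's identity \cite{Bol}:
\begin{equation}\label{eq:bol}
Z_+^\ell=(2i\partial)^\ell\quad\text{on }\A_n .
\end{equation}
Indeed, \eqref{eq:maass} shows that $Z_+^\ell=\sum_{j=0}^\ell c_jy^{-j}\partial^{\ell-j}$ with constants $c_j$, where $c_0=(2i)^\ell$. By the commutation relation, $Z_+^\ell$ preserves holomorphic functions. So $e^{-z}Z_+^\ell(e^z)=\sum_jc_jy^{-j}$ is holomorphic. It depends only on $y$, hence is constant, and $c_j=0$ for $j\geq1$.

Now use (a) to find $f_0\in\A_n$ with $Z_-f_0=g_1$. Then
\[
Z_-(g_2-Z_+^\ell f_0)=Z_-g_2-Z_+^\ell g_1=0,
\]
so $g_2-Z_+^\ell f_0$ is holomorphic. Since $\Omega$ is simply connected, it equals $(2i\partial)^\ell f_1$ for a holomorphic function $f_1$, which we regard as an element of $\A_n$. By \eqref{eq:bol}, $f=f_0+f_1$ solves both equations.
\end{proof}

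\subsection{From the model systems to all systems}

We combine the two preceding results by the maximal extension argument familiar from Baer's criterion \cite{Baer}.

\begin{thm}\label{thm:ext}
Every simply connected domain $\Omega\subset\HH^2$ satisfies Hyp.~\ref{hyp:ext}.
\end{thm}

\begin{proof}
Let $\Phi:N\to\A(\Omega)$ be given. Since $M$ is Noetherian, we may enlarge $N$ until $\Phi$ extends to no larger submodule. Suppose that $N\neq M$. Apply Lem.~\ref{lem:algebra} to $M/N$, and lift the resulting vector to a vector $m\in M\setminus N$ of the same weight $n$. The left ideal
\[
J:=\{u\in\Ug\mid um\in N\}
\]
is then generated by $H-n$ and a model system $S$ of weight $n$. We claim that some $f\in\A_n$ satisfies
\begin{equation}\label{eq:step}
uf=\Phi(um)
\end{equation}
for all $u\in S$. If $S=\{0\}$, take $f=0$. For the other systems of types (I) and (II), use Prop.~\ref{prop:models}(a). For type (III), use Prop.~\ref{prop:models}(b). Its assumption holds because, by \eqref{eq:comm},
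\[
Z_+^\ell\,\Phi(Z_-m)=\Phi(Z_+^\ell Z_-m)=\Phi(Z_-Z_+^\ell m)=Z_-\,\Phi(Z_+^\ell m).
\]

Both sides of \eqref{eq:step} vanish for $u=H-n$, and both are $\Ug$-linear in $u\in J$. So \eqref{eq:step} holds for all $u\in J$. Consequently
\[
m'+um\longmapsto\Phi(m')+uf,\qquad m'\in N,\ u\in\Ug,
\]
is a well-defined homomorphism on $N+\Ug m$. It extends $\Phi$ to a larger submodule, which is a contradiction.
\end{proof}

We arrive at \cite[Thm.~8]{OP}, for a larger class of domains.

\begin{thm}\label{thm:main}
Let $G=\SL(2,\R)$, let $D\in\DD_G(\E_\gamma,\E_\tau)$, and let $\widetilde D$ be an integrability operator for $D$. Then \eqref{eq:exact} is exact for every simply connected domain $\Omega\subset\HH^2$. Moreover, $D$ is solvable in each of the four senses of Def.~\ref{defn:variants}.
\end{thm}

\begin{proof}
Exactness follows from Thm.~\ref{thm:ext} and Prop.~\ref{prop:reduction}. It gives (a) and (c), because $\HH^2$ and its balls are simply connected. It gives (d), because every point has a neighborhood basis of balls.

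For (b), let $g$ be $K$-finite with $\widetilde Dg=0$, and solve $Df=g$ on $\HH^2$. Let $\Pi$ be the projection onto the finitely many $K$-types occurring in $g$. It is an integral of left translations against a trigonometric polynomial on $K$, so it commutes with $D$. Hence $\Pi f$ is $K$-finite and $D\Pi f=\Pi g=g$.
\end{proof}

\section{Going further} \label{sect:further}

\subsection{Other classes of sections}

The proof of Thm.~\ref{thm:ext} uses nothing about the module $\A(\Omega)$ except Prop.~\ref{prop:models}. This allows us to change the regularity.

\begin{cor}
On a simply connected domain $\Omega\subset\HH^2$, the analogues of \eqref{eq:exact} for real-analytic sections and for distribution sections are exact.
\end{cor}

\begin{proof}
Define $\A(\Omega)$ with real-analytic functions or with distributions. Evaluated on an element of $P_\tau$, formula \eqref{eq:hat} is an identity between differential operators applied to $f$. So Prop.~\ref{prop:reduction} carries over. In Prop.~\ref{prop:models}, the kernel of $\db$ still consists of the holomorphic functions. It remains to check Lem.~\ref{lem:laplace} in the two classes, for $L$ with analytic coefficients.

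If $g$ is real-analytic, then so is every solution of the elliptic equation $Lf=g$ \cite[Thm.~8.6.1]{HormanderPDO}. If $g$ is a distribution, a properly supported parametrix of $L$ \cite[Thm.~18.1.24]{HormanderPDO} provides a distribution $f_0$ for which $g-Lf_0$ is smooth. We then apply Lem.~\ref{lem:laplace} to $g-Lf_0$.
\end{proof}

\subsection{Other domains and other groups}

Simple connectivity cannot be dropped from Thm.~\ref{thm:main}. Any other domain in $\HH^2$ carries a closed $1$-form $g$ that is not exact. Take $D=d$ on functions. Then $\widetilde Dg=0$, since $g$ is locally exact, but $Df=g$ has no solution.

Prop.~\ref{prop:reduction} holds for every $G$, whereas Lem.~\ref{lem:algebra} is special to $\mathfrak{sl}_2$. The partial results of \cite[Sect.~5]{OP} for products of hyperbolic planes and for $\HH^3$ are not reproved here, and we make no claim about the conjecture for other groups.

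\end{document}
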